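\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\pr}{pr}

\title{Special varieties with non-special Albanese fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Campana and Claudon \cite{CC16} states that the general Albanese fibre of a special projective manifold is special. We show that this statement is false. The counterexample is a resolution of the quotient of a product of three curves by $(\ZZ/2)^2$, and it is checked in two coordinate charts. A variant has multiple Albanese fibres in codimension one. We also locate the faulty step in the original argument and prove two weaker statements that do hold.
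\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the Albanese map of a special complex projective manifold. A manifold is \emph{special} in the sense of Campana \cite{Ca04} if it has no fibration onto a positive-dimensional base that is of general type once multiple fibres are counted. Equivalently, for every $p\geq1$, no line bundle $L\subset\Omega^p_X$ has Iitaka dimension $\kappa(L)\ge p$. The appendix gives the definitions.

The literature contains three assertions about the Albanese map of such a manifold:
\begin{enumerate}[(i)]
\item it is surjective and its fibres are connected;
\item it has no multiple fibre in codimension one;
\item its general fibre is special.
\end{enumerate}
Assertion (i) is proved in \cite{Ca04}. Assertion (iii) was raised as a question there and is the main theorem of \cite{CC16}. Assertion (ii) was stated in \cite{Ca04} with an incomplete proof, and the correction \cite{Ca23} relies on \cite{CC16}.

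The aim of this work was to find a simpler proof of (iii). \emph{No proof exists, because \textup{(iii)} is false}. So is (ii). The counterexamples are elementary: the only result on special varieties needed to check them is the equivalence of the two definitions above. Weaker forms of (iii) are proved in Theorem~\ref{survives}.

\begin{mainthm}\label{main}
There is a smooth projective special threefold whose Albanese map is a fibration over an elliptic curve with non-special general fibre. This fibre is an elliptic surface over $\PP^1$ with six double fibres.
\end{mainthm}

\section{The Albanese fibration}

A \emph{fibration} is a surjective morphism with connected fibres. The following result is not affected by our examples.

\begin{thm}[{\cite[Prop.~5.3]{Ca04}, \cite{Ca23}}]\label{alb}
The Albanese map of a special projective manifold is a fibration.
\end{thm}

Campana asked whether its general fibre is special \cite[Question~5.4]{Ca04}. The affirmative answer in \cite[Th.~2.4]{CC16} is derived from an inequality of Birkar and Chen \cite{BC13}.\footnote{Statement numbers in \cite{CC16}, and our discussion of its proofs, refer to the arXiv version.}

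The closest earlier work is \cite[\S1.2]{OAI26}. It disproves the quasi-projective analogue asserted in \cite{CDHP26}, while quoting the projective statement as a theorem. There one blows up points of $\PP^1\times E$, with $E$ an elliptic curve, and deletes the strict transforms of the curves $\{b\}\times E$ through them. The exceptional curves remain as reduced components of the fibres over $\PP^1$, and this makes the open surface special. That paper also credits a related example of Cadorel, Deng and Yamanoi. Reduced exceptional components had already been recognized as a difficulty in \cite[Ex.~2.8]{CC16}, and in \cite{Ca23} following a remark of Yamanoi and Rousseau.

We produce the same phenomenon on a projective manifold without boundary. Two other known ideas enter. Elliptic threefolds with double fibres were used to realize orbifold surfaces in \cite{BT04}. Symmetric powers show that a resolved finite quotient of a non-special manifold can be special \cite{CCR,BJL}.

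\begin{ex}\label{construction}
Let $H$ be the smooth projective curve of genus $2$ given by $\eta^2=\xi^6+1$. It has two involutions
\[
h(\xi,\eta)=(\xi,-\eta),\qquad e(\xi,\eta)=(-\xi,\eta).
\]
The first has six fixed points and quotient $\PP^1$. The second has two fixed points, and its quotient is an elliptic curve $E$.

Take two copies $H_1,H_2$ of $H$, with involutions $s_1\in\{h,e\}$ and $s_2=e$. Put $C_i=H_i/s_i$, so that $C_1$ is $\PP^1$ or $E$, and $C_2=E$. Let $B_i\subset C_i$ be the reduced branch divisor. Let $T$ be an elliptic curve and $\tau\in T$ a point of order $2$. On $M=H_1\times H_2\times T$, the involutions
\[
\sigma(x,y,t)=(s_1x,\;y,\;t+\tau),\qquad \iota(x,y,t)=(x,\;s_2y,\;-t)
\]
commute and generate a group $\Gamma\simeq(\ZZ/2)^2$. The involution $\sigma$ has no fixed point, and
\begin{align*}
\Fix(\iota)&=H_1\times\Fix(s_2)\times\{2t=0\},\\
\Fix(\sigma\iota)&=\Fix(s_1)\times\Fix(s_2)\times\{2t=\tau\}.
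\end{align*}
The first locus is a disjoint union of smooth curves. The second is finite and disjoint from the first. Let $\widetilde M$ be the blow-up of $M$ along both, and set
\[
X=\widetilde M/\Gamma .
\]
The first two projections induce a morphism $c=(g_1,g_2)\colon X\to C_1\times C_2$.
\end{ex}

The next statement contains Theorem~\ref{main}.

\begin{thm}\label{counter}
For either choice of $s_1$, the variety $X$ is a smooth projective special threefold, and $c$ is a fibration with orbifold divisor $\Delta(c)=\frac12(B_1\times E)$.
\begin{enumerate}[\rm(a)]
\item If $s_1=h$, the Albanese map of $X$ is $g_2\colon X\to E$. Every fibre over $E\setminus B_2$ is isomorphic to
\[
F=(H\times T)\big/\big((x,t)\sim(hx,t+\tau)\big),
\]
which is not special.
\item If $s_1=e$, the Albanese map of $X$ is $c\colon X\to E\times E$. It has double fibres in codimension one.
\end{enumerate}
\end{thm}

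Part (a) contradicts \cite[Th.~2.4]{CC16}; the surface $F$ is the one in \cite[Ex.~2.9]{CC16}. Part (b) contradicts the assertion on multiple fibres in \cite[Prop.~5.3]{Ca04}, \cite[Th.~2.1]{CC16} and \cite{Ca23}.

\begin{rem}[The faulty step]\label{gap}
Take $s_1=h$. The relative core of $X\to E$ is $c\colon X\to\PP^1\times E$. The proof of Theorem~2.4 in \cite[\S5]{CC16} passes to the product $Y_0=\PP^1\times E$ and obtains the orbifold of general type $(Z,D^0_Z)=(\PP^1,\frac12B_1)$. Its penultimate paragraph then claims that this is also the orbifold base of $g_1\colon X\to Z$.

We shall see, however, that for each $b\in B_1$
\begin{equation}\label{fibre}
g_1^*(b)=2S_b+P_b ,
\end{equation}
where $S_b$ is a prime divisor dominating $\{b\}\times E$, and $P_b$ is a non-empty reduced union of planes that $c$ contracts to points. These planes do not count in $\Delta(c)$, but they do count in $\Delta(g_1)$. Thus $\Delta(g_1)=0$. Further blow-ups do not help, since the strict transforms of the planes still have multiplicity one.
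\end{rem}

The following weaker statements are true.

\begin{thm}\label{survives}
Let $X$ be a special projective manifold and $\alpha\colon X\to A$ a fibration onto an abelian variety, with very general fibre $F$.
\begin{enumerate}[\rm(a)]
\item There is no dominant rational map from $F$ to a positive-dimensional variety of general type.
\item Suppose that $\alpha=f\circ c$, where $c\colon X\to Y$ is a fibration with special very general fibre, $(Y,\Delta(c))$ is smooth, and $K_Y+\Delta(c)$ is $f$-ample. If $c$ is equidimensional, then $F$ is special.
\end{enumerate}
\end{thm}

The threefold of Theorem~\ref{counter}(a) marks the limits of both parts. Its Albanese fibre has an \'etale double cover that maps onto $H$. It also meets every hypothesis of (b) except equidimensionality, which fails over twelve points.

Theorem~\ref{survives} is essentially a consequence of the structure theorem \cite[Th.~2.6]{CC16}, which does not use the faulty step, and we claim little novelty for it. We give a short derivation from a theorem of Meng \cite{Me21}. Unlike the counterexamples, it therefore rests on a deep result.

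\begin{cor}\label{range}
Let $0\le q\le n$. There is a special projective manifold of dimension $n$ and irregularity $q$ with non-special general Albanese fibre if and only if $1\le q\le n-2$. In particular, three is the least dimension of a counterexample.
\end{cor}

The proofs are in Section~\ref{proofs}. We first explain how the examples bear on the applications in \cite{CC16}.

\section{Fundamental group and universal cover}

Assertions (ii) and (iii) are both used in the proofs of \cite[Prop.~3.2]{CC16}, on the abelianity conjecture, and \cite[Th.~4.2]{CC16}, on universal covers. Those proofs are therefore incomplete. We do not claim that their conclusions are false. In fact our examples have abelian fundamental group, as the abelianity conjecture predicts.

\begin{prop}
In Example~\ref{construction}, the map $c$ induces an isomorphism $\pi_1(X)\simeq\pi_1(C_1)\times\pi_1(E)$.
\end{prop}

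\begin{proof}
Let $V\to C$ be a fibration from a projective manifold to a smooth curve, with general fibre $G$. If every fibre has a component of multiplicity one, then $\pi_1(G)\to\pi_1(V)\to\pi_1(C)\to1$ is exact \cite[Lemma~1.5]{No83}.

A general fibre $G$ of $g_1$ is the minimal resolution of $(H_2\times T)/(s_2,-1)$. The fibration $G\to E$ has two singular fibres, of Kodaira type $I_0^*$. They have components of multiplicity one and simply connected neighbourhoods. Hence $\pi_1(G)\to\pi_1(E)$ is an isomorphism. By \eqref{fibre}, the exact sequence also applies to $g_1$, and the result follows.
\end{proof}

For $s_1=h$, the image of $\pi_1(F)$ in $\pi_1(X)$ is thus trivial. In particular, the \'etale cover $H\times T\to F$ is not induced by an \'etale cover of $X$.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{counter}]
\textbf{Step 1: two charts.}
Since $\sigma$ acts freely, every stabilizer in $\Gamma$ has order at most $2$. At a fixed point, $\iota$ or $\sigma\iota$ acts by $-1$ in the directions normal to its fixed locus. On $\widetilde M$ it therefore acts as a reflection in the exceptional divisor. So $X$ is smooth. It is projective, being a finite quotient of a projective variety, and $\widetilde M\to X$ is \'etale away from the exceptional divisors.

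We now write $x,y,t$ for local coordinates on the three factors of $M$.

\begin{enumerate}[(I)]
\item At a point of $\Fix(\sigma\iota)$, choose them so that $\sigma\iota(x,y,t)=(-x,-y,-t)$. Then $(x,y/x,t/x)$ is a chart on $\widetilde M$, and
\[
(z,u,v)=(x^2,\;y/x,\;t/x)
\]
is a chart on $X$. Here $z=x^2$ is a local coordinate on $C_1$ at a point of $B_1$. Every point of $B_1$ occurs in this way.
\item At a point of $\Fix(\iota)$, choose them so that $\iota(x,y,t)=(x,-y,-t)$. Then $(x,y,t/y)$ is a chart on $\widetilde M$, and
\[
(x,w,v)=(x,\;y^2,\;t/y)
\]
is a chart on $X$. Here $(x,w)$ are local coordinates on $H_1\times C_2$ at a point of $H_1\times B_2$. Every point of $H_1\times B_2$ occurs in this way.
\end{enumerate}

Let $b\in B_1$, with preimage $x_b\in H_1$. The fibre $g_1^{-1}(b)$ consists of the image $S_b$ of the strict transform of $\{x_b\}\times H_2\times T$, and of the images of the exceptional planes above $x_b$. The map $\widetilde M\to X$ is \'etale over the general point of $S_b$, and $z=x^2$, so $S_b$ has multiplicity $2$. The planes have multiplicity $1$ by (I). This proves \eqref{fibre}, for either choice of $s_1$.

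Over $(C_1\setminus B_1)\times(C_2\setminus B_2)$, the map $c$ is smooth with fibre $T$, so it is a fibration. By (II), each component of $C_1\times B_2$ is dominated by a divisor of multiplicity one. The only divisor dominating $\{b\}\times C_2$ is $S_b$. Hence $\Delta(c)=\frac12(B_1\times E)$.

\medskip\noindent
\textbf{Step 2: reduction to three cases.}
A holomorphic covariant tensor on $X$ pulls back to $M$ outside the centres of the blow-up. These have codimension at least $2$, so the pull-back extends to a holomorphic $\Gamma$-invariant tensor on $M$.

Suppose that $X$ is not special. By Theorem~\ref{criterion}, there are integers $p,m\ge1$ and non-zero holomorphic tensors $\omega_0,\dots,\omega_p$ on $X$ whose pull-backs to $M$ have the form
\[
\widetilde\omega_j=\varphi_j\,\theta^{\otimes m}.
\]
Here $\theta$ is a rational $p$-form, the $\varphi_j$ are rational functions, and the $p$ ratios $\varphi_j/\varphi_0$, $1\le j\le p$, are algebraically independent.

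Let $K_1,K_2,K_3$ be the pull-backs to $M$ of the canonical bundles of its factors. Then
\[
\Omega^p_M=\bigoplus_{I\subset\{1,2,3\},\ |I|=p}K_I,\qquad K_I=\bigotimes_{i\in I}K_i .
\]
Write $\theta=\sum\theta_I$ accordingly, and take $I$ with $\theta_I\ne0$. Projecting $\widetilde\omega_j$ shows that $\varphi_j\theta_I^{\otimes m}$ is a holomorphic section of $K_I^{\otimes m}$. Since $K_3$ is trivial, every such section is pulled back from
\[
\prod_{i\in I\cap\{1,2\}}H_i .
\]
The ratios $\varphi_j/\varphi_0$ are thus functions on this product. Their independence forces $|I\cap\{1,2\}|\geq p$, that is, $I\subset\{1,2\}$.

Only one $I$ has $\theta_I\neq0$. This is clear for $p=2$. For $p=1$ it holds because a non-constant function cannot come from both $H_1$ and $H_2$. So the $\widetilde\omega_j$ are pulled back from holomorphic $m$-canonical forms on one of $H_1$, $H_2$, $H_1\times H_2$, the same for all $j$.

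\medskip\noindent
\textbf{Step 3: none of the three cases occurs.}

\emph{Case $I=\{1\}$.} The forms on $H_1$ are $s_1$-invariant. They descend to rational $m$-canonical forms on $C_1$, regular outside $B_1$. Near a point of $B_1$, write them as $a_j(z)\,dz^{\otimes m}$. This is also the expression of $\omega_j$ in the chart $(z,u,v)$ of (I). Since $\omega_j$ is holomorphic on $X$, the function $a_j$ has no pole at $z=0$. Thus $\omega_0$ and $\omega_1$ come from $H^0(C_1,mK_{C_1})$, which has dimension at most $1$. Their ratio is constant, a contradiction.

\emph{Case $I=\{2\}$.} The same argument, with $a_j(w)\,dw^{\otimes m}$ and chart (II), shows that $\omega_0$ and $\omega_1$ come from $H^0(E,mK_E)\simeq\CC$. This is again a contradiction.

\emph{Case $I=\{1,2\}$.} The forms on $H_1\times H_2$ are invariant under $(\mathrm{id},s_2)$. They descend to rational $m$-canonical forms on $H_1\times E$, regular outside $H_1\times B_2$. Near a point of that divisor, write them as $a_j(x,w)\,(dx\wedge dw)^{\otimes m}$. This is also the expression of $\omega_j$ in the chart $(x,w,v)$ of (II), so $a_j$ is holomorphic. The forms therefore lie in
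\[
H^0(H_1\times E,\,mK_{H_1\times E})\simeq H^0(H_1,mK_{H_1}).
\]
The two ratios are then functions on the curve $H_1$, and cannot be algebraically independent.

Hence $X$ is special.

\medskip\noindent
\textbf{Step 4: the Albanese map.}
Since $\iota^*dt=-dt$, we have
\[
H^0(X,\Omega_X^1)\hookrightarrow H^0(M,\Omega^1_M)^\Gamma=H^0(C_1,K_{C_1})\oplus H^0(E,K_E).
\]
Let $\alpha\colon X\to A$ be $g_2$ if $s_1=h$, and $c$ if $s_1=e$. In both cases $\alpha$ is a fibration onto an abelian variety, and $q(X)\le\dim A$. The induced map $\Alb(X)\to A$ is thus an isogeny, and $X\to\Alb(X)$ is surjective. The isogeny has degree one because $\alpha$ has connected fibres. So $\alpha$ is the Albanese map. Together with Step~1, this proves (b).

\medskip\noindent
\textbf{Step 5: the fibre.}
Let $s_1=h$ and $a\in E\setminus B_2$. The fibre of $M\to E$ over $a$ avoids the centres of the blow-up. It consists of two copies of $H\times T$, which $\iota$ exchanges and $\sigma$ preserves. So $g_2^{-1}(a)\simeq F$.

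The quotient $H\times T\to F$ is \'etale, so $F\to H/h=\PP^1$ has double fibres over the six points of $B_1$. Its orbifold base has canonical degree $-2+6\cdot\frac12=1>0$, and $F$ is not special. In terms of Theorem~\ref{criterion}, the tensors
\[
\frac{d\xi^{\otimes2}}{\xi^6+1}\qquad\text{and}\qquad\frac{\xi\,d\xi^{\otimes2}}{\xi^6+1}
\]
are holomorphic on $H$ and $h$-invariant. They are therefore holomorphic on $F$, and their ratio is not constant. This proves (a).
\end{proof}

Theorem~\ref{survives} follows from the next lemma, a form of \cite[Th.~2.6]{CC16}. Given Meng's theorem, its proof is the classical argument of Ueno \cite[\S10]{U75}.

\begin{lem}\label{product}
Let $(Y,D)$ be a smooth orbifold with coefficients in $[0,1)$, and let $f\colon Y\to A$ be a fibration onto an abelian variety. Assume that $N=K_Y+D$ is big on the general fibre. After base change by an isogeny, $Y$ is birational to a product $Z\times C$, where $C$ is an abelian variety and
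\[
\dim Z=\kappa(N)\ge\dim Y-\dim A .
\]
If $N$ is $f$-ample, one can arrange that $(Y,D)\simeq(Z\times C,\Delta\times C)$ with $K_Z+\Delta$ big.
\end{lem}

\begin{proof}
Base change by an isogeny preserves the connectedness of $Y$, the hypotheses and $\kappa(N)$. By Theorem~\ref{quoted}(2), we may assume that $f_*\OO_Y(mN)$ is globally generated for all sufficiently divisible $m$. For such $m$, the map $\phi\colon Y\dashrightarrow Z_0$ defined by $|mN|$ is a model of the Iitaka fibration of $N$, and maps a general fibre of $f$ birationally onto its image. So $(\phi,f)$ is birational onto its image $W\subset Z_0\times A$.

Resolve $\phi$ by $\mu\colon\widehat Y\to Y$, with $\widehat Y$ smooth, and let $G$ be a very general fibre of $\widehat Y\to Z_0$. The divisor $K_{\widehat Y}+\mu^*D$ differs from $\mu^*N$ by an effective exceptional divisor, so it has the same Iitaka fibration. Hence
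\[
\kappa(G)\le\kappa(G,K_G+\mu^*D|_G)=0 .
\]
Now $G$ is birational to its image in $A$. By Theorem~\ref{quoted}(3), that image is a translate of an abelian subvariety. There are only countably many abelian subvarieties, so one of them, say $C$, occurs over a Zariski dense subset of $Z_0$. Then $W$ is stable under translation by $C$, and $\dim C=\dim Y-\kappa(N)$.

Choose an abelian subvariety $B\subset A$ such that $B\times C\to A$ is an isogeny, and make this base change. The preimage of $W$ in $Z_0\times B\times C$ is $C$-stable, so it has the form $Z\times C$. This proves the first assertion.

If $N$ is $f$-ample, take $mN$ to be $f$-very ample. Then $\phi$ is a morphism and $(\phi,f)$ is a closed embedding, so $Y\simeq Z\times C$ after the base change. Both $mN$ and $K_Y$ are trivial on each $\{z\}\times C$. The effective divisor $D$ therefore misses the general one, and $D=\Delta\times C$. Finally, $\kappa(K_Z+\Delta)=\kappa(N)=\dim Z$.
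\end{proof}

\begin{proof}[Proof of Theorem~\ref{survives}]
(a) Let $K=\CC(A)$. Choose a countable algebraically closed field $k$ over which $\alpha$ is defined. A very general point of $A$ gives an embedding $k(A)\subset\CC$. The fields $\CC$ and $\overline K$ are then isomorphic over $k(A)$, and such an isomorphism identifies $F$ with the geometric generic fibre of $\alpha$. So if (a) fails, the field $\CC(X)\otimes_K\overline K$ contains the function field of a positive-dimensional $\overline K$-variety of general type. This subfield has finitely many conjugates under $\mathrm{Gal}(\overline K/K)$. Let $R$ be their compositum.

We claim that $R$ is of general type. By induction, it suffices to treat a subvariety $V\subset V_1\times V_2$ dominating two factors of general type. The base of the Stein factorization of a resolution of $V\to V_1$ is finite over $V_1$, hence of general type. The general fibres are birational to members of a covering family of subvarieties of $V_2$, hence also of general type. Theorem~\ref{quoted}(4) proves the claim.

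By Galois descent, $R=R_0\otimes_K\overline K$ for a field $R_0$ with $K\subset R_0\subset\CC(X)$. A smooth projective model of $R_0$ gives a fibration $Y\to A$ whose general fibre has positive dimension and is of general type. Moreover, $X$ dominates $Y$ over $A$. Apply Lemma~\ref{product} with $D=0$. Then a connected finite \'etale cover of $X$ dominates a variety $Z$ with
\[
\kappa(Z)=\kappa(Y)=\dim Z>0.
\]
That cover is not special, contrary to Theorem~\ref{quoted}(1).

(b) Apply Lemma~\ref{product} to $(Y,\Delta(c))$. Orbifold bases commute with \'etale base change, and $X$ remains special. So we may assume that $(Y,\Delta(c))=(Z\times C,\Delta\times C)$ with $K_Z+\Delta$ big. Let $g\colon X\to Z$ be the induced fibration.

Since $c$ is equidimensional, for each prime divisor $Q\subset Z$ every component of $g^*Q$ dominates $Q\times C$. Hence $g$ is neat and $\Delta(g)=\Delta$. As $X$ is special, $Z$ is a point. Then $\dim Y=\dim A$, so $f$ is birational and $F$ is a very general fibre of $c$.
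\end{proof}

\begin{proof}[Proof of Corollary~\ref{range}]
By Theorem~\ref{alb}, the general Albanese fibre is connected of dimension $n-q$. It is the manifold itself if $q=0$, and a point if $q=n$. If $q=n-1$, it is a curve of genus at most $1$ by Theorem~\ref{survives}(a). It is special in all three cases.

Suppose that $1\le q\le n-2$. Let $X$ be the threefold of Theorem~\ref{counter}(a), and put $S=E^{q-1}\times\PP^{n-q-2}$. Then $X\times S$ has dimension $n$ and irregularity $q$. Its general Albanese fibre $F\times\PP^{n-q-2}$ is not special, as one sees by pulling back the two tensors of Step~5.

It remains to show that $X\times S$ is special. The tangent bundle of $S$ is globally generated, so $\Omega^p_{X\times S}$ embeds in a direct sum of bundles $\pr_X^*\Omega_X^i$ with $0\le i\le p$. A line bundle $L\subset\Omega^p_{X\times S}$ injects into one of them. Sections of $L^{\otimes m}$ then become tensors pulled back from $X$, so their ratios are functions on $X$. Restriction to a general slice $X\times\{s\}$ gives a line bundle $L'\subset\Omega_X^i$ with $\kappa(L')\ge\kappa(L)$. If $i\ge1$, then $\kappa(L')<i\le p$ because $X$ is special. If $i=0$, then $\kappa(L')\le0<p$.
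\end{proof}

\appendix
\section{Orbifold background}

\subsection{Orbifold bases and special manifolds}
An orbifold $(Y,D)$ is \emph{smooth} if $Y$ is a projective manifold and $D$ is a $\QQ$-divisor with coefficients in $[0,1]$ and simple normal crossing support.

Let $f\colon X\to Y$ be a fibration of projective manifolds. For a prime divisor $Q\subset Y$, let $m_f(Q)$ be the least multiplicity in $f^*Q$ of a component that dominates $Q$. The \emph{orbifold base} of $f$ is $(Y,\Delta(f))$, where
\[
\Delta(f)=\sum_Q\Big(1-\frac1{m_f(Q)}\Big)Q .
\]
These are the ``non-classical'' multiplicities used in \cite[Th.~2.4]{CC16}. One says that $f$ has no multiple fibre in codimension one if $\Delta(f)=0$.

The fibration is \emph{neat} if some birational morphism from $X$ to a manifold contracts every divisor whose image in $Y$ has codimension at least $2$. A projective manifold is \emph{special} if none of its smooth birational models has a neat fibration with $\dim Y>0$ and $K_Y+\Delta(f)$ big.

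\begin{thm}[{\cite[Th.~2.27]{Ca04}}]\label{criterion}
A projective manifold $X$ is non-special if and only if, for some $p\ge1$, there is a rank one coherent subsheaf $L\subset\Omega_X^p$ with $\kappa(L)\ge p$.
\end{thm}

After saturation, $L$ is a line bundle. Explicitly, the condition asks for an integer $m\geq1$, a non-zero rational $p$-form $\theta$ and non-zero rational functions $\varphi_0,\dots,\varphi_p$ with two properties. Each $\varphi_j\theta^{\otimes m}$ is a holomorphic section of $(\Omega^p_X)^{\otimes m}$, and the ratios $\varphi_1/\varphi_0,\dots,\varphi_p/\varphi_0$ are algebraically independent.

\subsection{Results quoted for the positive statements}
None of the following is used in Theorem~\ref{counter}.

\begin{thm}\label{quoted}\leavevmode
\begin{enumerate}[\rm(1)]
\item \textup{\cite[\S5.5]{Ca04}} A connected finite \'etale cover of a special projective manifold is special.
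\item \textup{\cite[Th.~1.1]{Me21}, extending \cite{LPS20}.} Let $f\colon Y\to A$ be a morphism from a projective klt pair $(Y,D)$ to an abelian variety. Let $m_0\geq1$ be an integer with $m_0(K_Y+D)$ Cartier. There is an isogeny $\psi\colon A'\to A$ such that $\psi^*f_*\OO_Y(lm_0(K_Y+D))$ is globally generated for all $l\ge1$.
\item \textup{\cite[\S10]{U75}} A subvariety of an abelian variety whose resolution has Kodaira dimension at most $0$ is a translate of an abelian subvariety.
\item \textup{\cite{Vi83}} If the base and the general fibre of a fibration of projective manifolds are of general type, so is the total space.
\end{enumerate}
\end{thm}

\begin{thebibliography}{CDHP26}

\bibitem[BJL24]{BJL}
F.~Bartsch, A.~Javanpeykar and A.~Levin, \emph{Symmetric products and puncturing Campana-special varieties}, arXiv:2412.14931.

\bibitem[BC13]{BC13}
C.~Birkar and J.~A.~Chen, \emph{Varieties fibred over abelian varieties with fibres of log general type}, arXiv:1311.7396.

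\bibitem[BT04]{BT04}
F.~Bogomolov and Y.~Tschinkel, \emph{Special elliptic fibrations}, The Fano Conference, Univ. Torino, 2004, 223--234.

\bibitem[CCR20]{CCR}
B.~Cadorel, F.~Campana and E.~Rousseau, \emph{Hyperbolicity and specialness of symmetric powers}, arXiv:2007.07572.

\bibitem[Ca04]{Ca04}
F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[Ca23]{Ca23}
F.~Campana, \emph{Albanese map of special manifolds: a correction}, Ann. Inst. Fourier \textbf{73} (2023), 1903--1908; arXiv:2109.07147.

\bibitem[CC16]{CC16}
F.~Campana and B.~Claudon, \emph{Quelques propri\'et\'es de stabilit\'e des vari\'et\'es sp\'eciales}, Math. Z. \textbf{283} (2016), 581--599; arXiv:1410.2958.

\bibitem[CDHP26]{CDHP26}
J.~Cao, Y.~Deng, C.~D.~Hacon and M.~P\u aun, \emph{Two-step nilpotent monodromy of local systems on special varieties}, arXiv:2603.14539v2.

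\bibitem[LPS20]{LPS20}
L.~Lombardi, M.~Popa and C.~Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1705.01975.

\bibitem[Me21]{Me21}
F.~Meng, \emph{Pushforwards of klt pairs under morphisms to abelian varieties}, Math. Ann. \textbf{380} (2021); arXiv:2005.13761.

\bibitem[No83]{No83}
M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Two-step monodromy of special quasi-projective varieties}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem[Ue75]{U75}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Vi83]{Vi83}
E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math. 1, 1983, 329--353.

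\end{thebibliography}

\end{document}
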